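# A short proof of Winter's dimension theorem for continuous trace C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that the completely positive rank and the homogeneous rank of a separable continuous trace C\*-algebra of locally bounded dimension equal the covering dimension of its spectrum. We give a short proof, which reads an open cover off the spectral decomposition of one matrix. We also give short proofs of his theorems on ideals and on simple algebras. Finally, we show that local boundedness cannot be dropped: every stable nuclear C\*-algebra has homogeneous rank at most one.

## 1. Introduction

An *approximation* of a C\*-algebra $A$ is a triple $(F,\psi,\varphi)$, where $F$ is a finite-dimensional C\*-algebra and $\psi:A\to F$ and $\varphi:F\to A$ are completely positive (c.p.) contractions. We call the simple summands of $F$ its *blocks*. We write $\operatorname{ord}\varphi\le n$ if, among any $n+2$ mutually orthogonal minimal projections of $F$, two have orthogonal images.

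Each of the following ranks is the least $n$ for which there is a net of approximations, with $\varphi\psi\to\mathrm{id}_A$ pointwise, that satisfy the stated condition.

- *Completely positive rank* $\operatorname{cpr}A$ [W1]: $\operatorname{ord}\varphi\le n$.
- *Homogeneous rank* $\operatorname{hr}A$ [W2]: $\varphi$ has order zero on each block and order at most $n$ on the centre of $F$.
- *Decomposition rank* $\operatorname{dr}A$ [KW]: the blocks can be coloured with $n+1$ colours so that $\varphi$ has order zero on the sum of the blocks of each colour.

Orthogonality of positive elements passes to smaller positive elements. Together with the pigeonhole principle, this gives $\operatorname{cpr}A\le\operatorname{hr}A\le\operatorname{dr}A$.

A continuous trace algebra has *locally bounded dimension* if the dimensions of its irreducible representations are locally bounded on its spectrum $\hat A$.

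**Main Theorem** (Winter [W2, 4.2.1 and 4.2.5]). *Let $A$ be a separable continuous trace C\*-algebra. Then $\operatorname{cpr}A\le\operatorname{hr}A\le\dim\hat A$. If $A$ has locally bounded dimension, then*
$$\operatorname{cpr}A=\operatorname{hr}A=\dim\hat A.$$

### Previous work

The hard part is the lower bound $\dim\hat A\le\operatorname{cpr}A$. The only earlier proof I know is Winter's. It passes to a quotient, using the Choi–Effros lifting theorem, and then modifies an approximation four times to move it into a commutative corner. It controls the order through a dichotomy for maps on matrix algebras [W1, 3.14] and a sequence of perturbation results [W2, 1.1.5–1.1.7 and 2.1]. It ends by invoking the commutative case [W1, 3.18].

Kirchberg and Winter [KW, 3.12] proved $\operatorname{dr}A=\dim\hat A$ without local boundedness. They used the same commutative case and a theorem on hereditary subalgebras. Castillejos [Cas, §8] gave a direct proof that $C(X)$ has nuclear dimension $\dim X$. These results concern coloured approximations and give no lower bound for $\operatorname{cpr}$.

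Winter called local boundedness "possibly unnecessary", and [KW, 3.2] left open whether the three ranks can differ.

### What is new

Section 3 proves the lower bound directly, in three short steps. It never modifies the approximation and uses none of the results just listed. In particular, it proves the commutative case along the way. Its tools are the spectral theorem for matrices, Ramsey's theorem and the Cauchy–Schwarz inequality. Section 4 proves the upper bound by a shortened form of Winter's patching argument. Sections 2–4 are the entire proof of the Main Theorem.

The last two sections are supplements. Section 5 gives short proofs of the other two theorems of [W2], on ideals and on simple algebras. Section 6 proves the following result, which to my knowledge is new. Here $\mathcal K$ denotes the compact operators on $\ell^2$.

**Sharpness Theorem.** *If $B$ is nuclear, then $\operatorname{hr}(B\otimes\mathcal K)\le1$.*

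Thus $C([0,1]^d)\otimes\mathcal K$ has $\operatorname{cpr}\le\operatorname{hr}\le1$, while its decomposition rank and the dimension of its spectrum equal $d$. So local boundedness cannot be omitted, and $\operatorname{dr}$ differs from the other two ranks.

## 2. Standard facts

Let $A$ be a separable continuous trace algebra and put $X=\hat A$. For each $t\in X$, fix an irreducible representation $a\mapsto a(t)$ in the class $t$, acting on $H_t$. We use the following textbook facts [RW, Chapter 5 and Appendix A].

- $X$ is locally compact, Hausdorff and second countable. Fix a compatible metric $d$.
- The image of $A$ on $H_t$ is the algebra of compact operators.
- The function $t\mapsto\|a(t)\|$ lies in $C_0(X)$ and has supremum $\|a\|$.
- $C_b(X)$ acts on $A$ by central multipliers, with $(fa)(t)=f(t)a(t)$.
- Each point has a neighbourhood $U$ for which there is $p\in A$ such that $p(t)$ is a rank-one projection for all $t\in U$. This is Fell's condition.

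Replacing $p$ by $\min(p^*p,1)$, we may assume $0\le p\le1$. For $t\in U$, choose a unit vector $\xi_t$ in the range of $p(t)$ and define a state
$$\tau_t(a)=\langle a(t)\xi_t,\xi_t\rangle.$$
For positive $a$ this equals $\|(pap)(t)\|$. Hence $t\mapsto\tau_t(a)$ is continuous on $U$ for every $a\in A$.

We also use three classical facts about covering dimension [P].

- **(D1)** A compact metric space has dimension at most $n$ if it has finite open covers of arbitrarily small mesh in which each point lies in at most $n+1$ sets.
- **(D2)** A metrizable space that is a countable union of closed sets of dimension at most $n$ has dimension at most $n$.
- **(D3)** In a metrizable space of dimension at most $n$, every finite open cover has a finite open refinement that can be coloured with $n+1$ colours so that sets of the same colour are disjoint. This follows by barycentric subdivision; see [KW, 1.6].

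## 3. The lower bound

Suppose that $A$ has locally bounded dimension and $n=\operatorname{cpr}A<\infty$. Countably many compact sets $K$ of the following kind cover $X$: the set $K$ lies in some $U$ as above, and there is $r$ with $\dim H_t\le r$ for all $t\in K$. By (D2), it suffices to prove $\dim K\le n$ for one such set.

By Ramsey's theorem, there is $N$ such that every graph on $N$ vertices has a clique of size $n+2$ or an independent set of size $r+1$. Put
$$\delta=1/N,\qquad \eta=\delta^2/4.$$

Let $\varepsilon>0$. For $t\in K$, define $f_t\in C_b(X)$ by
$$f_t(s)=\max\{0,\,1-d(s,t)/\varepsilon\}.$$
The set $\{p\}\cup\{f_tp:t\in K\}$ is norm compact. So there is an approximation $(F,\psi,\varphi)$ with $\operatorname{ord}\varphi\le n$ and $\|\varphi\psi(b)-b\|<\eta$ for every $b$ in this set.

Diagonalize $\psi(p)=\sum_i\lambda_ie_i$, where the $e_i$ are mutually orthogonal minimal projections and $0\le\lambda_i\le1$. Put
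$$a_i=\lambda_i\varphi(e_i),\qquad V_i=\{t\in K:\tau_t(a_i)>\delta\}.$$
The sets $V_i$ are open in $K$. The $a_i$ are positive contractions, among any $n+2$ of them two are orthogonal, and
$$\Big\|\sum_i a_i-p\Big\|<\eta.\tag{1}$$

**Step 1. The sets $V_i$ cover $K$.**

Fix $t\in K$. Form a graph on $\{i:a_i(t)\ne0\}$ by joining distinct $i$ and $j$ when $a_i(t)a_j(t)\ne0$. It has no clique of size $n+2$. Since $\dim H_t\le r$, it has no independent set of size $r+1$. So it has at most $N-1$ vertices. If $t$ lay in no $V_i$, then (1) would give
$$1-\eta<\sum_i\tau_t(a_i)\le(N-1)\delta=1-\delta,$$
which is false.

**Step 2. Each point lies in at most $n+1$ of the sets $V_i$.**

Fix $t\in K$ and put $q=1-p(t)$. Write
$$a_i(t)\xi_t=\tau_t(a_i)\xi_t+w_i,\qquad w_i=qa_i(t)\xi_t\perp\xi_t.$$
Since $a_i^2\le a_i\le\sum_j a_j$, inequality (1) gives
$$\|w_i\|^2\le\|qa_i(t)^2q\|\le\|qa_i(t)q\|<\eta.$$
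If $t\in V_i\cap V_j$, it follows that
$$|\langle a_i(t)\xi_t,a_j(t)\xi_t\rangle|>\delta^2-\eta>0,$$
so $a_ia_j\ne0$. This cannot hold for all pairs among $n+2$ indices.

**Step 3. Each $V_i$ is a finite disjoint union of open sets of diameter at most $4\varepsilon/\eta$.**

Fix $i$. Since $e_i$ is minimal, the formula $e_i\psi(b)e_i=\sigma(b)e_i$ defines a positive functional $\sigma$ on $A$ of norm at most one. We claim that
$$\sigma(f_tp)>\eta\qquad\text{for all }t\in V_i.\tag{2}$$

Put $h=\psi(f_tp)$ and $\omega=\tau_t\circ\varphi$. Then $0\le h\le1$, $\omega(1)\le1$ and $\omega(h)>1-\eta$. Hence
$$\omega((1-h)^2)\le\omega(1-h)<\eta,\qquad \|e_ih\|^2=\|e_ih^2e_i\|\le\sigma(f_tp).$$
By Cauchy–Schwarz,
$$2\sqrt\eta=\delta<\omega(e_i)\le|\omega(e_ih)|+|\omega(e_i(1-h))|\le\sqrt{\sigma(f_tp)}+\sqrt\eta.$$
This proves (2).

Suppose that $t_1,\dots,t_m\in V_i$ have mutual distances at least $2\varepsilon$. Then $\sum_j f_{t_j}\le1$, so (2) gives $m\eta\le\sigma(p)\le1$. Taking a maximal such family, we cover $V_i$ by at most $1/\eta$ open balls of radius $2\varepsilon$. Intersect these balls with $V_i$, and merge any two sets that meet until the sets are disjoint. Diameters at most add at each merger, so the resulting sets have diameter at most $4\varepsilon/\eta$.

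**Conclusion.** The pieces from Step 3 form a finite open cover of $K$ of mesh at most $4\varepsilon/\eta$, and each point lies in at most $n+1$ of them. Since $\eta$ does not depend on $\varepsilon$, (D1) gives $\dim K\le n$. ∎

The bound on the number of nonzero terms in Step 1 is Winter's idea [W2, 4.2.4]; he obtained it from compactness of a sphere. The main saving is in Step 3. We do not try to make $V_i$ small, because it is enough that $V_i$ splits into small pieces.

**Remark.** The same proof gives the Kirchberg–Winter inequality $\dim X\le\operatorname{dr}A$, with no bound on $\dim H_t$. Take $n=\operatorname{dr}A$, $N=n+2$ and a coloured approximation. Only Step 1 changes. The $a_i$ of one colour are mutually orthogonal, so (1) gives $\|a_i(t)\|>(1-\eta)/(n+1)$ for some $i$. By positivity,
$$\|a_i(t)\|\le\tau_t(a_i)+\|qa_i(t)q\|<\tau_t(a_i)+\eta.$$
Therefore $\tau_t(a_i)>1/(n+1)-2\eta>\delta$.

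## 4. The upper bound

Let $A$ be any separable continuous trace algebra with $n=\dim X<\infty$. We show that $\operatorname{dr}A\le n$, which implies $\operatorname{hr}A\le n$. As in [W2] and [KW], we patch local models; see also [Car] for this method applied to general $C(X)$-algebras.

Fix a finite set $G\subset A$ and $\varepsilon>0$. A *model* on an open set $V\subset X$ consists of a c.p. contraction $\psi:A\to M_k$ and a c.p. map $\theta:M_k\to A$ such that, for every $s\in V$:

- the map $x\mapsto\theta(x)(s)$ is a \*-homomorphism;
- $\|\theta\psi(a)(s)-a(s)\|<\varepsilon$ for all $a\in G$.

**Every $t\in X$ has a neighbourhood with a model.** Take $p$ and $\xi_s$ near $t$ as in Section 2. Choose a nonzero finite-rank projection $Q$ on $H_t$ with $\|Qa(t)Q-a(t)\|<\varepsilon$ for all $a\in G$. Choose $x_1,\dots,x_k\in A$ such that the vectors $x_j(t)\xi_t$ form an orthonormal basis of $QH_t$.

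The inner products of the vectors $x_j(s)\xi_s$ are the continuous functions $\tau_s(x_l^*x_j)$. So their Gram–Schmidt coefficients are defined and continuous near $t$. Replacing the $x_j$ by $C_b(X)$-linear combinations, we may assume that the $x_j(s)\xi_s$ are orthonormal for all $s$ near $t$. Define
$$\psi(a)=[\tau_t(x_j^*ax_l)]_{j,l},\qquad \theta(e_{jl})=x_jpx_l^*.$$
The map $\psi$ is compression to $QH_t$, and $\theta$ is c.p. Near $t$, the operators $\theta(e_{jl})(s)$ are matrix units. Moreover $\theta\psi(a)(t)=Qa(t)Q$, so the required estimate holds at $t$, and by continuity it holds near $t$.

**Patching.** The set of points $s$ with $\|a(s)\|\ge\varepsilon$ for some $a\in G$ is compact, and the zero maps are a model on its complement. So $X$ has a finite open cover by sets $V_i$ with models $(M_{k_i},\psi_i,\theta_i)$. By (D3), we may assume that the cover is coloured with $n+1$ colours, sets of the same colour being disjoint. Take a subordinate partition of unity $(g_i)$ and put
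$$F=\bigoplus_iM_{k_i},\qquad \psi=\bigoplus_i\psi_i,\qquad \varphi((y_i))=\sum_i g_i\,\theta_i(y_i).$$

At each point, $\varphi$ is a convex combination of \*-homomorphisms, so $\varphi$ is contractive. At each point, at most one block of each colour contributes, and it contributes a multiple of a \*-homomorphism. So $\varphi$ has order zero on each colour. Finally, for $a\in G$,
$$\|\varphi\psi(a)-a\|\le\sup_s\sum_i g_i(s)\,\|\theta_i\psi_i(a)(s)-a(s)\|\le\varepsilon.$$
This completes the proof of the Main Theorem. ∎

## 5. Ideals and simple algebras

Here we prove the two remaining theorems of [W2]. Neither proof needs separability or a unit.

**Theorem 5.1** ([W2, 2.2 and 2.3]). *If $J$ is a closed ideal of $A$, then $\operatorname{cpr}J\le\operatorname{cpr}A$ and $\operatorname{hr}J\le\operatorname{hr}A$.*

Like Winter, we use an approximate unit of $J$ that is quasicentral for $A$. We insert it into a factorization of the Choi matrix. This preserves orthogonality exactly, so no perturbation theory is needed.

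*Proof.* Let $(F,\psi,\varphi)$ approximate a given finite subset of $J$ with error less than $\varepsilon$. On a block $M_k$, the Choi matrix $[\varphi(e_{jl})]$ is positive, so it equals $y^*y$ for some $y\in M_k(A)$. For a positive contraction $u\in J$, define $\varphi_u:F\to J$ block by block by
$$\varphi_u(e_{jl})=\sum_i y_{ij}^*\,u\,y_{il}.$$
Both $\varphi_u$ and $\varphi-\varphi_u$ have positive Choi matrices, so both are c.p. Hence $\varphi_u$ is contractive, and $\varphi(x)\varphi(x')=0$ implies $\varphi_u(x)\varphi_u(x')=0$ for positive $x,x'$. Thus $\varphi_u$ inherits every order condition satisfied by $\varphi$.

As $u$ runs through a quasicentral approximate unit, $\varphi_u(x)-u\varphi(x)\to0$ for each $x\in F$. So for $a\in J$,
$$\limsup_u\|\varphi_u\psi(a)-a\|\le\|\varphi\psi(a)-a\|.$$
For large $u$, the triple $(F,\psi|_J,\varphi_u)$ is the required approximation of $J$. ∎

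The next lemma recovers what we need of [W1, 3.14] and [W2, 1.1.7].

**Lemma 5.2.** *Let $\varphi:F\to A$ be c.p. with $\operatorname{ord}\varphi\le n$. Then $\varphi$ has order zero on every block $M_k$ with $k\ge n+2$, and order at most $n$ on the centre of $F$.*

*Proof.* Let $e_0,\dots,e_{n+1}$ be mutually orthogonal minimal projections. The zero sets of the finitely many real-analytic functions
$$u\longmapsto\varphi(ue_iu^*)\,\varphi(ue_ju^*)\qquad(i<j)$$
cover the unitary group of $F$. So one of these closed sets has nonempty interior. The group is connected, so the corresponding function vanishes identically.

If all the projections lie in one block, then $(ue_iu^*,ue_ju^*)$ runs through all orthogonal pairs of minimal projections of that block. This proves the first assertion. If they lie in $n+2$ distinct blocks, then $ue_iu^*$ and $ue_ju^*$ run independently through the minimal projections of two blocks. Summing shows that the units of these two blocks have orthogonal images. This proves the second assertion. ∎

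**Theorem 5.3** ([W2, 3.2.5] in the unital case; see also [KW, 3.2]). *If $A$ is simple, then $\operatorname{hr}A=\operatorname{cpr}A$.*

We follow Winter's plan of discarding the small blocks. We do it with a polynomial identity, a classical way of detecting small representations that goes back to Kaplansky.

*Proof.* We may assume that $n=\operatorname{cpr}A<\infty$ and that $A$ is not a matrix algebra. Take a net $(F_\lambda,\psi_\lambda,\varphi_\lambda)$ witnessing $\operatorname{cpr}A\le n$. Let $z_\lambda$ be the sum of the units of the blocks of size at most $n+1$. By Lemma 5.2, it suffices to show that these blocks can be deleted, that is, $\varphi_\lambda(z_\lambda\psi_\lambda(a))\to0$ for all $a\in A$.

Stinespring's theorem gives the standard inequality
$$\|\varphi(yx)-\varphi(y)\varphi(x)\|\le\|y\|\,\|\varphi(x^*x)-\varphi(x)^*\varphi(x)\|^{1/2}$$
for c.p. contractions $\varphi$. For $x=\psi_\lambda(a)$, the Schwarz inequality gives
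$$0\le\varphi_\lambda(x^*x)-\varphi_\lambda(x)^*\varphi_\lambda(x)\le\varphi_\lambda\psi_\lambda(a^*a)-\varphi_\lambda(x)^*\varphi_\lambda(x)\to0.$$
Hence, as in [KW, 3.6],
$$\sup_{\|y\|\le1}\|\varphi_\lambda(y\psi_\lambda(a))-\varphi_\lambda(y)a\|\to0.\tag{3}$$

Put $m=(n+1)^2+1$ and
$$S(x_1,\dots,x_m)=\sum_{\rho\in S_m}\operatorname{sgn}(\rho)\,x_{\rho(1)}\cdots x_{\rho(m)}.$$
This polynomial is multilinear and alternating, so it vanishes on $M_k$ for $k\le n+1$.

It does not vanish on $A$. Indeed, let $\pi$ be an irreducible representation of $A$, necessarily infinite-dimensional, and let $\zeta_0,\dots,\zeta_m$ be orthonormal vectors. Kadison's transitivity theorem gives $a_1,\dots,a_m\in A$ with $\pi(a_j)\zeta_j=\zeta_{j-1}$ and $\pi(a_j)\zeta_l=0$ for $l\ne j$. Then $b=S(a_1,\dots,a_m)$ satisfies $\pi(b)\zeta_m=\zeta_0$, so $b\neq0$.

For every $c\in A$ we have
$$z_\lambda\,\psi_\lambda(c)\,S(\psi_\lambda(a_1),\dots,\psi_\lambda(a_m))=0.$$
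Applying $\varphi_\lambda$ and using (3) repeatedly gives $\varphi_\lambda(z_\lambda)cb\to0$. Since $AbA$ has dense span, $\varphi_\lambda(z_\lambda)a\to0$ for every $a\in A$. One more application of (3) finishes the proof. ∎

## 6. Local boundedness cannot be dropped

Without a bound on $\dim H_t$, Step 1 of Section 3 fails. The reason is a phenomenon found by Konyagin, Kashin and Alon (see [A]): a family of vectors can be strongly aligned with one direction even though among any three of them two are orthogonal. We follow Alon's idea of taking Gram matrices from triangle-free graphs with small eigenvalues, and use a graph that is quick to analyse.

We write $vv^*$ for the operator $\langle\,\cdot\,,v\rangle v$.

**Lemma 6.1.** *Let $e\in\mathcal K$ be a rank-one projection, let $m\ge1$ and let $\gamma>0$. There are vectors $v_\alpha\in\ell^2$, indexed by a finite set $I=I_1\sqcup\dots\sqcup I_m$, such that among any three with distinct indices two are orthogonal, and*
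$$\Big\|\sum_{\alpha\in I_j}v_\alpha v_\alpha^*-e\Big\|<\gamma\qquad(1\le j\le m).$$

*Proof.* Choose an integer $L$ with $2\sqrt{2/L}+2/L<\gamma$. Put $M=mL$ and choose an odd prime $q\ge M^2$. Let
$$\Gamma=\mathbb F_q^2,\qquad \Sigma=\{(x,x^2):x\ne0\},\qquad I=\{1,\dots,M\}\times\Gamma.$$
For $k<l$, join $(k,g)$ to $(l,h)$ when $h-g\in\Sigma$. A triangle would give two elements of $\Sigma$ whose sum lies in $\Sigma$. This is impossible, because $(x+y)^2\ne x^2+y^2$ when $xy\ne0$.

On $\ell^2(\Gamma)$, let $T$ be the matrix with entries $T_{gh}=1/(q-1)$ if $h-g\in\Sigma$, and $0$ otherwise. Let $P$ be the projection onto the constants; all its entries equal $q^{-2}$. Then $TP=PT=P$. The eigenvalues of $T$ on the nontrivial characters are
$$\frac1{q-1}\sum_{x\ne0}\exp\big(2\pi i(ax+bx^2)/q\big),\qquad (a,b)\ne(0,0).$$
The sum over all $x\in\mathbb F_q$ is zero if $b=0$, and is a Gauss sum of modulus $\sqrt q$ otherwise. Hence
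$$\|T-P\|\le\frac{\sqrt q+1}{q-1}=\frac1{\sqrt q-1}.$$

Let $R$ be the $M\times M$ block matrix on $\ell^2(I)$ with blocks $1-P$ on the diagonal, $T-P$ above it and $T^*-P$ below it. Every block is supported on the range of $1-P$, and the off-diagonal part has norm at most $(M-1)/(\sqrt q-1)\le1$. Therefore $0\le R\le2$.

Embed $\mathbb C\oplus\ell^2(I)$ in $\ell^2$ so that $e$ projects onto the first summand. With $(\delta_\alpha)$ the standard basis of $\ell^2(I)$, put
$$v_\alpha=L^{-1/2}\big(q^{-1}\oplus R^{1/2}\delta_\alpha\big).$$
Then $L\langle v_\alpha,v_\beta\rangle=q^{-2}+R_{\alpha\beta}$, which is zero when $\alpha$ and $\beta$ are distinct and not joined. As the graph has no triangles, among any three vectors two are orthogonal.

Partition $I$ into sets $I_1,\dots,I_m$, each of size $Lq^2$. Fix $j$ and define $W:\ell^2(I_j)\to\ell^2$ by $W\delta_\alpha=v_\alpha$. Then $(eW)(eW)^*=e$ and $\|(1-e)W\|\le\sqrt{2/L}$. So
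$$\Big\|\sum_{\alpha\in I_j}v_\alpha v_\alpha^*-e\Big\|=\|WW^*-e\|\le2\sqrt{2/L}+2/L<\gamma.\qquad∎$$

*Proof of the Sharpness Theorem.* Any finite subset of $B\otimes\mathcal K$ is close to a corner $B\otimes M_k$. Put $D=B\otimes M_k$ and identify $B\otimes\mathcal K$ with $D\otimes\mathcal K$ so that this corner becomes $D\otimes e$. It suffices to approximate the elements $b\otimes e$, where $b$ runs through a finite set $G$ of contractions in $D$.

Let $\varepsilon>0$. Choose an approximation
$$\Big(\bigoplus_{j=1}^mF_j,\ \bigoplus_j\psi_j,\ \sum_j\varphi_j\Big)$$
of $D$ for $G$ within $\varepsilon$, where each $F_j$ is a matrix algebra and each $\varphi_j$ has order zero. For commutative $B$, which is all that the counterexample requires, point evaluations and a partition of unity provide one. In general we use [HKW, Theorem 1.4]: every nuclear C\*-algebra has arbitrarily good approximations in which $\varphi$ is a convex combination of order zero contractions. Taking one copy of $F$ for each term of the combination gives the form above.

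Apply Lemma 6.1 with $\gamma=\varepsilon/m$, and put
$$F'=\bigoplus_j\bigoplus_{\alpha\in I_j}F_j.$$
Define $\psi':D\otimes\mathcal K\to F'$ by compressing to $D\otimes e\cong D$ and then applying $\psi_j$ in each coordinate $\alpha\in I_j$. Define
$$\varphi'((x_\alpha))=\frac1{1+\varepsilon}\sum_j\sum_{\alpha\in I_j}\varphi_j(x_\alpha)\otimes v_\alpha v_\alpha^*.$$
Both maps are c.p., and $\psi'$ is contractive. The estimate in the lemma gives $\|\varphi'(1)\|\le1$ and
$$\|\varphi'\psi'(b\otimes e)-b\otimes e\|\le3\varepsilon\qquad(b\in G).$$
The map $\varphi'$ has order zero on each block. Among any three blocks, two have orthogonal vectors $v_\alpha$, and hence orthogonal images. So $\operatorname{hr}(B\otimes\mathcal K)\le1$. ∎

## References

Statement numbers for [W1], [W2] and [KW] refer to the arXiv versions.

[A] N. Alon, *Explicit Ramsey graphs and orthonormal labelings*, Electron. J. Combin. 1 (1994), R12.

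[Car] J. R. Carrión, *Classification of a class of crossed product C\*-algebras associated with residually finite groups*, J. Funct. Anal. 260 (2011).

[Cas] J. Castillejos, *C\*-algebras and their nuclear dimension*, arXiv:1810.04235.

[HKW] I. Hirshberg, E. Kirchberg and S. White, *Decomposable approximations of nuclear C\*-algebras*, Adv. Math. 230 (2012); arXiv:1109.2379.

[KW] E. Kirchberg and W. Winter, *Covering dimension and quasidiagonality*, Internat. J. Math. 15 (2004); arXiv:math/0207164.

[P] A. R. Pears, *Dimension Theory of General Spaces*, Cambridge University Press, 1975.

[RW] I. Raeburn and D. P. Williams, *Morita Equivalence and Continuous-Trace C\*-Algebras*, American Mathematical Society, 1998.

[W1] W. Winter, *Covering dimension for nuclear C\*-algebras*, J. Funct. Anal. 199 (2003); arXiv:math/0107218.

[W2] W. Winter, *Covering dimension for nuclear C\*-algebras II*, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0108102.
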